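\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\rmG}{\mathrm{G}}
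\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Allowable Loops on Elliptic K3 Surfaces]{Allowable Loops on Elliptic K3 Surfaces: Root Systems and the Two Halves of the DHT Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giovenzana and Thompson conjecture that every lattice polarised Tyurin degeneration of K3 surfaces is mirror to an elliptic K3 surface whose base is cut along an allowable loop, and conversely. We determine exactly which lattice data come from allowable loops on any given elliptic K3 surface without fibres of type II, III or IV. Our condition is necessary on every elliptic K3 surface, and we deduce the converse half of the conjecture whenever the Mordell-Weil group is finite. When the polarising lattice contributes positive Mordell-Weil rank, we show that the converse half fails for infinitely many loops, provided these three fibre types and one explicit class of root systems are excluded. We also describe the obstruction to the first half of the conjecture.
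\end{abstract}

\maketitle

\section{Introduction}

The general mirror of a K3 surface of degree $2$ carries an elliptic fibration with singular fibres $\rmI_{18}+6\rmI_1$ and Mordell-Weil group $\bZ/3\bZ$. Its base can be cut along a loop so that the two pieces are mirror to $\bP^2$ and $\Bl_{18}\bP^2$, the components of a degenerate K3 surface of degree $2$ \cite{GT,DJPT}. Now consider instead a double cover of a general rational elliptic surface, branched along two smooth fibres. This K3 surface has $24$ nodal fibres and infinite Mordell-Weil group, and its base can also be cut into pieces that are mirror to rational surfaces. We will see that every such cut on the first surface is mirror to a degeneration, whereas infinitely many cuts on the second are not.

These examples belong to a correspondence between Type II degenerations and elliptic fibrations that was noticed by Dolgachev \cite{Dol} and developed by Doran, Harder and Thompson \cite{DHT}. Building on \cite{HT}, Giovenzana and Thompson \cite{GT} made it precise. They defined the \emph{allowable} loops along which the base may be cut, and they defined when a cut fibration and a lattice polarised Tyurin degeneration form a \emph{mirror pair}. Their theorems show that a mirror pair, if one is given, is compatible with the established forms of mirror symmetry. The existence of mirror pairs is left as the \emph{DHT conjecture} \cite[Conjecture 5.10]{GT}. Its first half asks for a loop mirror to a given degeneration, and its second half asks for a degeneration mirror to a given loop.

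Doran, Prebble and Thompson \cite{DPT} studied the correspondence for one lattice of rank $18$. The closest earlier result is due to Doran, Jones, Pichon-Pharabod and Thompson \cite{DJPT}. By certified computation they verify the first half, for very general members, for eighteen degenerations polarised by $\langle 2\rangle$, $\langle 4\rangle$ or the hyperbolic plane. We know of no earlier general result on the second half.

In this paper we treat arbitrary lattices and individual surfaces. Let $Y$ be an elliptic K3 surface with fibre class $F$, and let $R\subset F^\perp/\bZ F$ be the root system of its reducible fibres. An allowable loop determines an isotropic class $\tau\in F^\perp/\bZ F$ and two sublattices of $\tau^\perp/\bZ\tau$; we call this data a \emph{splitting}. If $Y$ is quasipolarised by $\check L\ni F$, put $\Gamma=F^\perp_{\check L}/\bZ F$. Our results are as follows. In (2) and (4) we assume the primitivity condition that is part of the definition of a mirror pair.

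\begin{enumerate}
\item The splitting of an allowable loop is always \emph{adapted} to $R$: its two sublattices can be identified with those of rational surfaces so that $R$ consists of roots of their Cremona Weyl groups. If $Y$ has no fibres of type $\II$, $\III$ or $\IV$, then every adapted splitting comes from an allowable loop (Theorem \ref{thm:loops}).
\item The second half of the conjecture holds for every loop if $\Gamma$ lies in the rational span of $R$, and in particular whenever the Mordell-Weil group is finite. There is no restriction on the singular fibres and no genericity assumption (Theorem \ref{thm:converse}(1)).
\item Suppose that $\Gamma$ does not lie in the rational span of $R$, that $Y$ has no fibres of type $\II$, $\III$ or $\IV$, and that $R$ is not of rank $16$ with square discriminant. If the second half applies to one loop on $Y$, then it fails for infinitely many (Theorem \ref{thm:converse}(2)).
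\item The first half fails if some root orthogonal to the polarisation lies on neither component of the central fibre. Otherwise it holds for all surfaces in the mirror family that carry the expected fibration, with no additional roots and no fibres of type $\II$, $\III$ or $\IV$ (Theorem \ref{thm:forward}).
\end{enumerate}

We do not classify the splittings of surfaces with fibres of type $\II$, $\III$ or $\IV$, and we do not decide every case excluded from (3). Examples \ref{ex:cusps} and \ref{ex:D16} show that (1) is false without the restriction on fibres and that (3) is false without the restriction on $R$.

Several ideas are borrowed. The necessity in (1) combines the classification of Harder and Thompson \cite{HT} with Symington's almost toric fibrations \cite{Sy} and a theorem of Li and Wu \cite{LW} on smooth spheres, which has its origins in work of Friedman and Morgan \cite{FM88}. The surfaces that we glue to prove sufficiency are modelled on the degenerate elliptic K3 surfaces of Alexeev, Brunyate and Engel \cite{ABE} and Odaka \cite{Od}, as is our use of Vinberg's diagram. The smoothing argument follows Friedman \cite{Fr83,Fr84} and Alexeev and Engel \cite{AE}.

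\subsection{Outline of the paper}
Section \ref{sec:lattices} contains the lattice theory of splittings. In Section \ref{sec:degenerations} we construct Tyurin degenerations with prescribed lattices. In Section \ref{sec:fibrations} we determine which splittings come from loops. Section \ref{sec:mirror} applies these results to the conjecture.

\section{Lattices}\label{sec:lattices}

\subsection{Background}

A \emph{root} is a vector of square $-2$, and $H$ is the hyperbolic plane. Root systems are finite and negative definite unless they are called affine. A subscript $\bQ$ or $\bR$ denotes the span over that field.

Let $V$ be a smooth rational surface with a smooth anticanonical elliptic curve $C$. Then $V$ is either a \emph{quadric}, meaning $\bP^1\times\bP^1$ or $\bF_2$, or a surface $\Bl_n\bP^2$ obtained by successively blowing up points on a plane cubic. The lattice $\Pic(\Bl_n\bP^2)$ has its usual basis $\ell,E_1,\dots,E_n$ and \emph{simple roots}
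\[\alpha_0=\ell-E_1-E_2-E_3\quad(\text{if }n\geq3),\qquad \alpha_j=E_j-E_{j+1}\quad(1\leq j<n).\]
A quadric has an isotropic basis $f,f'$, with $f$ the class of a fibre and $C=2f+2f'$, and one simple root $f'-f$.

Let $W(V)$ be the group generated by the reflections in the simple roots, and let $\Phi(V)$ be the union of the orbits of the simple roots. If $K_V^2\geq0$, then $\Phi(V)$ consists of all roots of $K_V^\perp$. This is false in general: on $\Bl_{11}\bP^2$ the root $C+2E_1$ is characteristic, so does not lie in $\Phi(V)$.

Let $\calA(V)\subset\Pic(V)_\bR$ be the ample cone of the surface obtained by moving the centres to very general positions on $C$, or that of $\bP^1\times\bP^1$ if $V$ is a quadric. A class $A=m_0\ell-\sum m_jE_j$ is \emph{reduced} if
\[m_0\geq m_1+m_2+m_3,\qquad m_1\geq\dots\geq m_n\geq0,\qquad A\cdot C\geq0,\]
where $m_j=0$ for $j>n$. On a quadric, $xf+yf'$ is reduced if $x\geq y\geq0$. The following facts are standard; compare \cite{Har}.

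\begin{lemma}\label{lem:nef}\leavevmode
\begin{enumerate}
\item The open convex cone $\calA(V)$ is $W(V)$-invariant and contains the ample cone of $V$. Each integral class in its closure is $W(V)$-equivalent to a reduced class.
\item Reduced classes are nef on $V$, whatever the position of the centres.
\item Let $A$ be nef, with $A^2>0$ and $A\cdot C>0$. An irreducible curve orthogonal to $A$ is a $(-1)$-curve or a $(-2)$-curve disjoint from $C$. If $A\in\calA(V)$, only the second case occurs.
\end{enumerate}
\end{lemma}
\begin{proof}
Quadrics are immediate. For (1), permutations and quadratic transformations preserve very general configurations, and ampleness is an open condition. A member of the orbit with $m_0$ minimal and the other $m_j$ in decreasing order is reduced.

A reduced class is a nonnegative combination of the nef classes $\ell$, $\ell-E_1$, $2\ell-E_1-E_2$ and the classes $3\ell-E_1-\dots-E_j$. The last of these is the pull-back of the irreducible curve $C\subset\Bl_j\bP^2$, so it is nonnegative on all curves other than $C$. This gives (2).

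Part (3) follows from the Hodge index theorem, adjunction, and the stability of $(-1)$-curves under deformation.
\end{proof}

We will use one result from $4$-manifold topology.

\begin{theorem}[{\cite[Section 4.1, Proposition 4.10]{LW}}]\label{thm:LW}
If a root of $K_V^\perp$ is represented by a smoothly embedded sphere in $V=\Bl_n\bP^2$, then it lies in $\Phi(V)$.
\end{theorem}

\subsection{Finite and affine root systems}

A finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup \cite[Chapter V]{Bou}. It follows that a root system $\Sigma\subset\Phi(V)$ can be moved by $W(V)$ into the root system generated by a set $J$ of simple roots, of finite type, with $|J|=\rank\Sigma$. In the next lemma, $V=\Bl_kS$ refers to an identification of Picard lattices that preserves canonical classes.

\begin{lemma}\label{lem:ED}
Every root system in $\Phi(V)$ is $W(V)$-equivalent to a subset of a root system $\Phi_0$ of one of the following kinds.
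\begin{itemize}
\item[(E)] $V=\Bl_kS$ with $k\geq0$, where $S$ is $\bP^2$, a quadric, or $\Bl_j\bP^2$ with $3\leq j\leq8$. The system $\Phi_0$ consists of $\Phi(S)$ and the differences of the $k$ exceptional classes.
\item[(D)] $V=\Bl_n\bP^2$ with $n\geq9$. The system $\Phi_0\cong D_{n-1}$ consists of the roots of $K_V^\perp$ orthogonal to $\ell-E_1$.
\end{itemize}
In both cases $\Phi_0$ spans a primitive sublattice of $\Pic(V)$.
\end{lemma}
\begin{proof}
If $K_V^2>0$, take $S=V$, or $S=\bP^2$ when $n\leq2$. Otherwise $\alpha_0,\dots,\alpha_8$ form an affine diagram, so $J$ omits some $\alpha_j$ with $j\leq8$. If $j=1$ we are in case (D). If $j=0$ take $S=\bP^2$, and if $j\geq3$ take $S=\Bl_j\bP^2$. If $j=2$ take the quadric, with exceptional classes $\ell-E_1-E_2,E_3,\dots,E_n$. In each case $\Phi_0$ is generated by simple roots, and these are part of a basis of $\Pic(V)$.
\end{proof}

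Given a root system $\Phi_0$, consider the lattice $Q=\bZ\Phi_0\oplus\bZ\tau$, where $\tau$ spans the radical. The vectors $\delta+j\tau$ with $\delta\in\Phi_0$ and $j\in\bZ$ are its \emph{affine roots}. Suppose that a hyperplane of $Q_\bR$ is spanned by affine roots and does not contain $\tau$. We call the set of all affine roots in it a \emph{vertex system} over $\Phi_0$.

\begin{lemma}\label{lem:vertex}\leavevmode
\begin{enumerate}
\item Any set of affine roots with negative definite span lies in a vertex system.
\item Over each irreducible component of $\Phi_0$, the type of a vertex system is obtained by deleting one node from the affine Dynkin diagram. If these types agree for two vertex systems, then the systems are related by an automorphism of $Q$ that fixes $\tau$ and induces an element of the Weyl group $W(\Phi_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functionals $x$ on $Q_\bR$ with $x(\tau)=1$ form an affine space, which the affine roots divide into alcoves. The vertex systems are the sets of affine roots vanishing at a vertex. A set as in (1) vanishes at some $x$, and hence at each vertex of the smallest closed face containing $x$.

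The automorphisms in (2) form the extended affine Weyl group, which is transitive on alcoves. For irreducible $\Phi_0$, the stabiliser of an alcove acts on the affine diagram by the rotations in types $A_n$ and $E_6$, by the reflection in type $E_7$, and transitively on the four ends in type $D_n$ \cite[Chapter VI]{Bou}. By inspection, in these types and in type $E_8$, nodes with isomorphic complements lie in one orbit.
\end{proof}

\subsection{Splittings}

Let $X_0=V_1\cup_CV_2$ be a stable K3 surface of Type II. Thus $(V_i,C)$ are as above and $N_{C/V_1}\otimes N_{C/V_2}\cong\calO_C$. We label the components so that $d:=K_{V_1}^2=-K_{V_2}^2\geq0$. Put
\[\xi=(C,-C)\in\Pic(V_1)\oplus\Pic(V_2),\qquad N(X_0)=\xi^\perp/\bZ\xi\cong H\oplus E_8^2.\]
Each $K_{V_i}^\perp$ embeds in $N(X_0)$, and we identify it with its image. If $d>0$, these two sublattices are nondegenerate and their orthogonal sum has finite index. If $d=0$, they meet in the isotropic line spanned by $(C,0)$ \cite[Lemmas 2.20 and 2.33]{GT}.

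\begin{definition}\label{def:splitting}
Let $M\cong H^2\oplus E_8^2$. A \emph{splitting} $s=(\tau;N_1,N_2)$ of $M$ consists of a primitive isotropic vector $\tau$, taken up to sign, and sublattices $N_1,N_2$ of $N:=\tau^\perp/\bZ\tau$, for which there is an isometry $N\to N(X_0)$, for some $X_0$, taking each $N_i$ onto $K_{V_i}^\perp$. Such an isometry is a \emph{marking} of $s$.

A class in $N$ is \emph{ample for $s$} if some marking takes it to the class of a pair $(A_1,A_2)\in\xi^\perp$ with $A_i\in\calA(V_i)$. It is \emph{nef for $s$} if the same holds with the closures of these cones.

Let $R\subset M$ be a root system. The splitting $s$ is \emph{adapted to $R$} if $\tau$ is orthogonal to $R$ and some marking takes the image $\oR\subset N$ of $R$ into $\Phi(V_1)\cup\Phi(V_2)$.
\end{definition}

In the adapted case we write $R=R_1\sqcup R_2$, with $\oR_i\subset N_i$.

\begin{lemma}\label{lem:average}
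If $s$ is adapted to $R$, then some class that is ample for $s$ is orthogonal to $\oR$.
\end{lemma}
\begin{proof}
The Weyl group of $\oR_i$ is a finite subgroup of $W(V_i)$. Summing an orbit of integral classes in $\calA(V_i)$ gives $A_i\in\calA(V_i)$ orthogonal to $\oR_i$. Rescale so that $A_1\cdot C=A_2\cdot C$.
\end{proof}

If $V_2=\Bl_kS$, with exceptional classes $E_j$, we may \emph{flop} these classes to obtain the pair $(\Bl_kV_1,S)$, with new exceptional classes $E'_j$. The map
\[\textstyle(x_1,\ x_S+\sum c_jE_j)\longmapsto(x_1-\sum c_jE'_j,\ x_S)\]
induces an isometry between the two lattices $N(X_0)$. It takes $\Phi(V_1)$ and the roots $E_i-E_j$ into $\Phi(\Bl_kV_1)$, and it preserves $\Phi(S)$. After relabelling the components if necessary, a flop therefore turns a marked splitting into another with the same $\tau$.

\begin{lemma}\label{lem:exists}
Let $R\subset M$ be a root system and let $\tau$ be a primitive isotropic vector orthogonal to $R$. Then some splitting $(\tau;N_1,N_2)$ is adapted to $R$. If $\rank R\leq16$, it may be chosen so that $N_1\not\subset\oR_\bQ$.
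\end{lemma}
\begin{proof}
Take $V_1=V_2=\Bl_9\bP^2$. The eighteen simple roots of the $V_i$ and the root $\beta=(E_9,E_9)$ have the Gram matrix of Vinberg's simple roots for $H\oplus E_8^2$ \cite{Vi}. So we may identify $N$ with $N(X_0)$ in such a way that $\oR$ lies in the system generated by a subset $J$, of finite type, of these nineteen roots. If $\beta\notin J$, this gives an adapted splitting.

Suppose that $\beta\in J$. Deleting the two copies of $\alpha_1$ from the diagram leaves an affine diagram $\widetilde D_{16}$. So $J$ omits some $\alpha_j$ with $j\neq1$, say on $V_2$. Write $V_2=\Bl_kS$ as in the proof of Lemma \ref{lem:ED}, and flop. Then $\beta$ becomes a difference of exceptional classes, $J$ lands in $\Phi(\Bl_kV_1)\cup\Phi(S)$, and the new splitting is adapted.

Now let $\rank R\leq16$ and suppose that an adapted splitting has $N_1\subset\oR_\bQ$. Then $d>0$ and $\rank R_1=9-d$. We have $V_2=\Bl_n\bP^2$ with $n=9+d$, so $\rank R_2\leq n-2$. We may thus assume that $\oR_2$ lies in the span of a set $J$ of simple roots omitting at least two of them. If the omitted roots are exactly $\alpha_1$ and $\alpha_2$, let $S$ be the quadric. Otherwise let $S=\Bl_j\bP^2$, where $j\geq1$ is the largest omitted index; note that $\alpha_0\notin J$ if $j\leq2$.

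In each case $V_2=\Bl_kS$ with $k\geq1$. The set $J$ consists of fewer than $\rank K_S^\perp$ roots of $\Phi(S)$ and at most $k-1$ differences of exceptional classes. After the flop, the other sublattice has rank $9-d+k$ and contains at most $9-d+k-1$ independent roots of $\oR$. So the new splitting is adapted, and neither of its sublattices lies in $\oR_\bQ$.
\end{proof}

\subsection{Splittings without nef classes}

Our next aim is to move all nef classes off a given hyperplane. We need an estimate that is uniform in the marking.

\begin{lemma}\label{lem:conic}
Let $V\neq\bP^2$ and let $A$ be an integral class in the closure of $\calA(V)$. There is an integral class $f$ with $f^2=0$, $f\cdot C=2$, $A\cdot f\geq0$ and
\[(A\cdot C)(A\cdot f)\leq6A^2.\]
\end{lemma}
\begin{proof}
We may assume that $A$ is reduced. On a quadric the fibre class works. Otherwise take $f=\ell-E_1$ and put $t=A\cdot C$ and $\sigma=m_0-m_1-m_2-m_3\geq0$. From $\sum_{j\geq3}m_j^2\leq m_3(3m_0-t-m_1-m_2)$ we obtain
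\[A^2\geq2(m_1m_2-m_3^2)+\sigma m_0+tm_3.\]
We have $A\cdot f=(m_2-m_3)+2m_3+\sigma$. Since $t\leq3m_0\leq9m_1+3\sigma$, this gives
\[t\,(A\cdot f)\leq9(m_1m_2-m_3^2)+6\sigma m_0+2tm_3\leq6A^2.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:nonef}
Let $R$ and $\tau$ be as in Lemma \ref{lem:exists}. Suppose that $\rank R\leq15$, or that $\rank R=16$ and the discriminant of $\bZ R$ is not a square. Let $v\in N\setminus\oR_\bQ$. Then there are infinitely many splittings $(\tau;N_1,N_2)$ adapted to $R$ for which no nonzero nef class is orthogonal to $v$.
\end{proposition}
\begin{proof}
Choose an adapted splitting $s$ and $u\in N_1\setminus\oR_\bQ$, using Lemma \ref{lem:exists}. If $d=0$, take $u$ to generate $N_1\cap N_2$. There is a constant $c$ such that, for every marking of $s$,
\begin{equation}\label{eq:bound}
|B\cdot u|\leq c\,|B\cdot C|\quad\text{for all }B\in\Pic(V_1)\text{ with }B^2\geq0.
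\end{equation}
Indeed, $c=1$ works if $d=0$, and $c=\sqrt{-u^2/d}$ works if $d>0$, by the Hodge index theorem.

We claim that $\oR^\perp\subset N$ contains a lattice $P$ of signature $(1,1)$ that has no nonzero isotropic vector and is orthogonal to neither $u$ nor $v$. If $\rank R=16$, take $P=\oR^\perp$. Otherwise choose $x\in\oR^\perp$ with $x^2>0$, $x\cdot u\neq0$ and $x\cdot v\neq0$. The complement of $x$ in $\oR^\perp$ has rank at least $2$, so it contains $y$ with $-x^2y^2$ not a square. Take $P=\bZ x\oplus\bZ y$.

Lift $P$ to $\tau^\perp\subset M$. By Pell's equation, $P$ has an isometry with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. After passing to a power, it extends by the identity on $P^\perp$ to an isometry $g$ of $M$, which fixes $\tau$ and $R$. Its eigenlines in $P_\bR$ are isotropic and irrational, so they are orthogonal to no nonzero vector of $P_\bQ$. Therefore $\lambda^{-k}g^kv$ converges to an eigenvector $z\neq0$, and $z\cdot u\neq0$. The splittings $g^{-k}s$ are adapted to $R$. They are distinct, because $u$ has finite orbit under the stabiliser of $s$ while $g^ku$ is unbounded.

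Suppose that infinitely many of these splittings have a nonzero nef class orthogonal to $v$. Then along a subsequence there are nonzero classes $A_k$, nef for $s$, with $A_k\cdot g^kv=0$. Rescale them to have length $1$ for a Euclidean norm on $N_\bR$. A limit point of the $A_k$ has nonnegative square and is orthogonal to $z$, so lies in $\bR z$. Hence $A_k^2\to0$, and $|A_k\cdot u|$ is eventually bounded away from $0$. By \eqref{eq:bound}, so is the common degree $t_k$ on $C$ of the two components of $A_k$.

Since $N_1\neq0$ we have $V_1\neq\bP^2$, so Lemma \ref{lem:conic} applies to both components. The resulting pair of classes defines a nonzero isotropic vector $f_k\in N$ with
\[0\leq A_k\cdot f_k\leq6A_k^2/t_k\longrightarrow0,\qquad|f_k\cdot u|\leq2c.\]
The first inequality shows that every limit point of $f_k/\|f_k\|$ lies in $\bR z$. As $z\cdot u\neq0$, the second then shows that the integral vectors $f_k$ are bounded. So some $f_k$ lies in $\bR z$, which contradicts the irrationality of this line.
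\end{proof}

\section{Tyurin Degenerations of K3 Surfaces}\label{sec:degenerations}

A \emph{Tyurin degeneration} $\calX\to\Delta$ is a semistable degeneration of K3 surfaces with $K_\calX\sim0$ and central fibre $X_0$ as above. If $X$ is a smooth fibre, the monodromy determines a primitive isotropic sublattice $I\subset H^2(X;\bZ)$ of rank $2$, and $I^\perp/I\cong N(X_0)$ \cite[Lemma 3.5]{Fr84}.

Following \cite[Definition 3.20]{GT}, the degeneration is \emph{$L$-polarised} if two conditions hold. First, $L$ is a primitive sublattice of $H^2(X;\bZ)$, fixed by monodromy, which quasipolarises each smooth fibre. This means that $L$ is algebraic and that a chosen very irrational vector $h\in L_\bR$ is nef and big. Second, there is an effective, flat, nef divisor $A$ on $\calX$, whose class on the smooth fibres is big and lies in $L$, with $(A|_{V_i})^2>0$ for both $i$. The DHT conjecture does not prescribe $h$ for the degeneration it asks for, so we are free to choose it.

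\subsection{Periods and smoothings}

The \emph{period} of $X_0$ is the homomorphism
\[\omega\colon N(X_0)\to\Pic^0(C),\qquad(x_1,x_2)\mapsto x_1|_C-x_2|_C.\]
Every homomorphism arises in this way, and locally in a holomorphic family. Indeed, since $\Pic^0(C)$ is divisible, we may write a given $\omega$ as $\rho_1-\rho_2$, for homomorphisms $\rho_i\colon\Pic(V_i)\to\Pic(C)$ with $\deg\rho_i(x)=x\cdot C$. Embed $C$ in the plane by $\rho_i(\ell)$ and blow up the points $\rho_i(E_j)$. For a quadric, do this for $\Bl_2\bP^2$ and contract $\ell-E_1-E_2$. The normal bundle condition is the vanishing of $\omega$ on $\xi$.

\begin{proposition}\label{prop:smoothing}
Let $s$ be a splitting and let $L\subset N$ be a primitive sublattice containing a class that is ample for $s$. Then there is an $L$-polarised Tyurin degeneration, with $A$ ample on $X_0$, for which the embedding $L\to I^\perp/I$ extends to a marking of $s$.
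\end{proposition}
\begin{proof}
Fix a marking for which $L$ contains the class of a pair $A=(A_1,A_2)$ with $A_i\in\calA(V_i)$. These cones are open, so we may assume that $A$ is orthogonal to no root of $L$. Changing the marking by $W(V_1)\times W(V_2)$, we may also assume that the $A_i$ are reduced. Choose $X_0$ so that $\ker\omega=L$. A $(-2)$-curve on $V_i$ that is disjoint from $C$ then gives a root of $L$. By Lemma \ref{lem:nef} and Nakai's criterion, $A$ is ample on $X_0$.

By \cite[Theorem 5.10]{Fr83}, $X_0$ is the central fibre of a family $\mathfrak X\to B$ over a $20$-dimensional ball with the following properties. The singular fibres lie over a smooth divisor $B_0$, which is versal for deformations of $X_0$ as a stable K3 surface of Type II. Every small disc transverse to $B_0$ gives a Tyurin degeneration.

Lift a basis $x_1,\dots,x_r$ of $L$ to line bundles on $X_0$. Their Chern classes lie in $H^2(X_0;\bZ)=H^2(\mathfrak X;\bZ)$. The images of these classes in $H^2(\mathfrak X,\calO)\cong\calO(B)$ are functions $g_j$ that vanish at the origin. By the exponential sequence, the bundles extend over any disc on which all the $g_j$ vanish.

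For a stable K3 surface with double curve $C$, Mayer-Vietoris identifies $H^2(\calO)$ with $H^1(C,\calO_C)$, and identifies the value of $g_j$ with a lift of $\pm\omega(x_j)$. Letting $\omega$ vary in $\Hom(N,\Pic^0(C))$, we see that the differentials $dg_j$ are independent on $B_0$. So the common zero locus of the $g_j$ contains a disc transverse to $B_0$.

After shrinking this disc, $A$ is relatively ample, and a multiple of it is effective and flat. The same is true of finitely many rational classes spanning a neighbourhood of $A$ in $L_\bR$. Any very irrational $h$ in this neighbourhood is then ample on all fibres.
\end{proof}

\subsection{Roots orthogonal to the polarisation}

\begin{lemma}\label{lem:roots}
Let $A=(A_1,A_2)\in\xi^\perp$, with $A_i$ nef and $A_i^2>0$, and let $\delta\in N(X_0)$ be a root orthogonal to $A$. Suppose either that $\delta$ lies in one of the $K_{V_i}^\perp$, or that both $A_i$ are ample. Then $\delta\in\Phi(V_1)\cup\Phi(V_2)$.
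\end{lemma}
\begin{proof}
Since $C$ is nef on $V_1$, we have $t:=A_i\cdot C>0$. Apply $W(V_1)\times W(V_2)$ to make the $A_i$ reduced, and replace $X_0$ by the surface with period $0$. The $A_i$ remain nef by Lemma \ref{lem:nef}, and in the ample case they still lie in $\calA(V_i)$.

Choose the lift $(\delta_1,\delta_2)$ of $\delta$ with $0\leq A_1\cdot\delta_1<t$; then $|A_i\cdot\delta_i|<t$ for both $i$. This lift defines a line bundle on $X_0$ of Euler characteristic $2+\delta^2/2=1$. By Serre duality, after changing the sign of the lift if necessary, it has a nonzero section. If this section vanished on one component, then $\delta_i-C$ would be effective on the other, which is impossible as $A_i\cdot(\delta_i-C)<0$. So each $\delta_i$ is effective or zero, and is supported on curves orthogonal to $A_i$.

These are all $(-2)$-curves. In the ample case this is Lemma \ref{lem:nef}(3), and in the other case our lift has $\delta_i\cdot C=0$. Thus $\delta$ is a root in the sum of two negative definite lattices spanned by $(-2)$-curves. It therefore lies in one of them, and in the Weyl orbit of one of the curves. Theorem \ref{thm:LW} completes the proof.
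\end{proof}

\section{Elliptic Fibrations on K3 Surfaces}\label{sec:fibrations}

\subsection{Allowable loops}

Let $\pi\colon Y\to\bP^1$ be an elliptic K3 surface, not necessarily with a section, and put $M=F^\perp/\bZ F$. Let $R=R(Y)$ be the set of roots of $M$ that come from algebraic classes. By Riemann-Roch, it is the root system generated by the components of the reducible fibres. It contains every root of $M$ in its rational span.

For an elliptic fibration $W$ over a disc, with a boundary fibre $F_0$, the group $\rmG=H_2(W,F_0;\bZ)$ carries the Seifert pairing $\langle\cdot,\cdot\rangle$. The boundary map $\phi\colon\rmG\to H_1(F_0;\bZ)$ has a right adjoint $r$, and $T=\mathrm{id}-\phi r$ is the boundary monodromy \cite[Proposition 4.3]{GT}.

A simple loop $\gamma\subset\bP^1$ avoiding the singular values cuts $Y$ into pieces $Y_1,Y_2$, labelled so that $e(Y_1)\leq12$. It is \emph{allowable} if, for some symplectic basis $(a,b)$ of $H_1(F_0;\bZ)$, each piece has monodromy $\begin{psmallmatrix}1&e(Y_i)-12\\0&1\end{psmallmatrix}$ and each $r_i(a)$ is primitive. We regard $\pm a$ as part of the data of the loop. We need the following results of \cite{GT}, in which $\rmK_0$ denotes the numerical Grothendieck group with its Euler pairing.

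\begin{enumerate}[(P1)]
\item Dividing a disc in two gives $\rmG=\rmG'\oplus\rmG''$. We have $\langle x',x''\rangle=\langle\phi x',\phi x''\rangle$ and $\langle x'',x'\rangle=0$ for $x'\in\rmG'$ and $x''\in\rmG''$, and $r=(r'T'',r'')$ (\cite[Lemma 4.5]{GT} and \cite[Proposition 2.23]{HT}).
\item For a single fibre $\rmI_k$ with vanishing cycle $a$, the group $\rmG$ has an orthonormal basis $z_1,\dots,z_k$ with $\phi(z_j)=a$. For a single fibre $\rmI_k^*$, with $a$ primitive and $T(a)=-a$, it contains $k+4$ such vectors, and a vector whose boundary meets $a$ once \cite[Lemma 4.7]{GT}. For $\rmI_0^*$ any primitive $a$ may be used, as $\mathrm{SL}_2(\bZ)$ acts on the local model $(\Delta\times F_0)/\pm1$.
\item For an allowable loop, give $\NS(\rmG_i)=\phi_i^{-1}(\bZ a)/\bZ r_i(a)$ the form $-\langle\cdot,\cdot\rangle$ and the class $K$ with $\phi_i(x)=-(K\cdot x)a$. It is isometric to some $(\Pic(V_i),K_{V_i})$ with $K_{V_i}^2=12-e(Y_i)$. Every such isometry lifts to an isomorphism $\rmG_i\to\rmK_0(V_i)$. This lift identifies $\phi_i$ with restriction to $C$, via an isometry $\eta_i\colon H_1(F_0;\bZ)\to\rmK_0(C)$ taking $a$ to the class of a point \cite[Theorems 2.18 and 4.10, Proposition 2.21]{GT}.
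\item Up to the sign of the form, $M$ is the quotient of $\ker(\phi_1-\phi_2)\subset\rmG_1\oplus\rmG_2$ by its radical, for a form determined by the $\rmG_i$ and $\phi_i$. The same construction applied to the maps $\rmK_0(V_i)\to\rmK_0(C)$ gives a lattice $M(X_0)\cong H^2\oplus E_8^2$, in which the point class $\bp$ satisfies $\bp^\perp/\bZ\bp=N(X_0)$ \cite[Lemma 3.14, Propositions 3.17 and 4.18]{GT}.
\end{enumerate}

By (P3) and (P4), an allowable loop has a splitting $s(\gamma)=(\tau;N_1,N_2)$. Here $\tau$ is the class of the torus swept out by $a$ over $\gamma$, and $N_i$ is the image of $H_2(Y_i;\bZ)$. The main result of this section is the following.

\begin{theorem}\label{thm:loops}
Let $Y$ be an elliptic K3 surface.
\begin{enumerate}
\item For every allowable loop $\gamma$, the splitting $s(\gamma)$ is adapted to $R(Y)$.
\item If $Y$ has no fibres of type $\II$, $\III$ or $\IV$, then every splitting adapted to $R(Y)$ equals $s(\gamma)$ for some allowable loop $\gamma$.
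\end{enumerate}
\end{theorem}

The proof occupies the next three subsections. We may assume that $\pi$ has a section, since $Y$ is diffeomorphic over $\bP^1$ to its Jacobian, compatibly with the singular fibres \cite[Section I.5]{FM94}.

We will also use the fact that an allowable loop and its splitting persist under small deformations of $(Y,\pi)$. Indeed, the loop continues to avoid the singular values, so Ehresmann's theorem applies to each $Y_i$. In the same way they persist along any path of fibrations in which the number of singular fibres is constant, since the loop can then be carried along by an isotopy.

\subsection{Loops give adapted splittings}

\begin{lemma}\label{lem:embedding}
Let $\gamma$ be an allowable loop with $d=12-e(Y_1)>0$, and let $V=\Bl_{9+d}\bP^2$. There is an orientation-preserving smooth embedding $Y_2\hookrightarrow V$ that induces an isometry $\nu\colon N_2\to K_V^\perp$.
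\end{lemma}
\begin{proof}
A general deformation of $(Y,\pi)$ has $24$ nodal fibres. So $Y_2$ is diffeomorphic to a Lefschetz fibration over a disc with $12+d$ singular fibres, monodromy $\begin{psmallmatrix}1&d\\0&1\end{psmallmatrix}$ and $r(a)$ primitive. By the classification of quasi Landau-Ginzburg models \cite[Section 4]{HT}, these properties determine the fibration up to isomorphism.

We construct such a fibration inside $V$. Nodal trades at the three corners of the moment triangle give an almost toric fibration of $\bP^2$ over a disc. Over the boundary lies a smooth anticanonical torus, obtained by collapsing a cycle $a$, and each of the three vanishing cycles meets $a$ once. The boundary monodromy is $\begin{psmallmatrix}1&\pm9\\0&1\end{psmallmatrix}$. The sign is negative, because the upper right entry is congruent modulo $12$ to the number of singular fibres. Each almost toric blow-up along the boundary adds one nodal fibre with vanishing cycle $a$. For these operations see \cite[Sections 5 and 6]{Sy}. After $9+d$ blow-ups, the complement of a tubular neighbourhood of the anticanonical torus is the required fibration.

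The second homology of this complement maps onto $K_V^\perp$. Since $N_2$ and $K_V^\perp$ are nondegenerate, both are the quotient of $H_2(Y_2;\bZ)$ by its radical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}(1)]
Each reducible fibre lies in one of the pieces. So $\tau$ is orthogonal to $R$, and $\oR\subset N_1\cup N_2$. Let $\mu$ be any marking. Every root of $K_{V_1}^\perp$ lies in $\Phi(V_1)$. If $d=0$ the same holds for $V_2$, and we are done.

Let $d>0$. The components of the reducible fibres in $Y_2$ are smooth spheres, so Theorem \ref{thm:LW} gives $\nu(\oR\cap N_2)\subset\Phi(V_2)$. It remains to extend $\pm\nu$ to a marking. The discriminant group of $K_{V_2}^\perp$ is cyclic of order $d$, with a generator of square $\frac1d-1$ modulo $2$. Since $d\leq9$, its only isometries are $\pm1$. After replacing $\nu$ by $-\nu$ if necessary, $\nu\mu^{-1}$ therefore acts trivially on this group, and so extends to an isometry $\sigma$ of $\Pic(V_2)$ fixing $K_{V_2}$. Then $(\mathrm{id}\oplus\sigma)\mu$ is the required marking.
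\end{proof}

\subsection{A gluing construction}

We now realise an adapted splitting on a surface whose root system is very large.

\begin{proposition}\label{prop:gluing}
Let $s$ be a splitting of $M$ that is adapted to a root system $R$. There is an elliptic K3 surface $Y'$ with a section and an allowable loop $\gamma$, together with an identification of its lattice $F^\perp/\bZ F$ with $M$, such that $s(\gamma)=s$ and $R\subset R(Y')$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of fibres.} Choose a marking that takes each $\oR_i$ into a system $\Phi_{0,i}$ from Lemma \ref{lem:ED}. Lift it to an identification of $(M,\tau)$ with $(M(X_0),\bp)$. By Lemma \ref{lem:vertex}, $R_i$ lies in a vertex system $R_i^+$ over $\Phi_{0,i}$.

In case (D), $R_i^+$ has type $D_{p_1}+D_{p_2}$, where $p_1+p_2=n-1$ and $p_j\neq1$. Here $D_0$ is empty, $D_2=2A_1$ and $D_3=A_3$. In case (E), it consists of a system $A_{k-1}$, which is empty if $k\leq1$, and a vertex system $\Psi$ over $\Phi(S)$. With $\kappa=K_S^2$, the possibilities for $\Psi$ are as follows.
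\[\begin{array}{c|l}
\kappa&\Psi\\\hline
1&E_8,\ E_7A_1,\ E_6A_2,\ D_5A_3,\ A_4A_4,\ A_5A_2A_1,\ A_7A_1,\ A_8,\ D_8\\
2&E_7,\ D_6A_1,\ A_5A_2,\ A_3A_3A_1,\ A_7\\
3&E_6,\ A_5A_1,\ A_2A_2A_2\\
4&D_5,\ A_3A_1A_1\\
5,\,6,\,8,\,9&A_4,\ A_2A_1,\ A_1,\ \varnothing\ \text{ respectively}
\end{array}\]
By \cite{MP}, there are rational elliptic surfaces with each of the configurations
\begin{gather*}
\II^*\rmI_1\rmI_1,\quad\III^*\rmI_2\rmI_1,\quad\IV^*\rmI_3\rmI_1,\quad\rmI_4^*\rmI_1\rmI_1,\quad\rmI_2^*\rmI_2\rmI_2,\quad\rmI_1^*\rmI_4\rmI_1,\\
\rmI_9\rmI_1\rmI_1\rmI_1,\quad\rmI_8\rmI_2\rmI_1\rmI_1,\quad\rmI_6\rmI_3\rmI_2\rmI_1,\quad\rmI_5\rmI_5\rmI_1\rmI_1,\quad\rmI_4\rmI_4\rmI_2\rmI_2,\quad\rmI_3\rmI_3\rmI_3\rmI_3.
\end{gather*}
Each $\Psi$ in the table is the root system that remains when a fibre $\rmI_\kappa$ is deleted from one of these. Similarly, for $p\in\{0,2,3\}$, the system $D_p$ remains when a fibre $\rmI_{4-p}^*$ is deleted. We call the complement of a small neighbourhood of the deleted fibre a \emph{cap}.

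\emph{Step 2: the surface.} Let $\gamma$ be a circle dividing $\bP^1$ into discs $\Delta_1$ and $\Delta_2$. Choose two points inside each disc and prescribe orders at them as follows. In case (E) the orders are $-\kappa$ and $k$. In case (D) they are $p_1-4$ and $p_2-4$, and we call both points \emph{twisted}. The orders in $\Delta_i$ sum to $-K_{V_i}^2$, so there is a rational function $w$ with exactly this divisor.

Fix a small $\rho>0$, let $\varepsilon\neq0$ be much smaller, and put $q=\varepsilon w$. The set $\{|q|<\rho\}$ is the complement of small discs around the poles. Over this set take the Tate curve $\bC^*/q^\bZ$, form its quadratic twist branched at the twisted points, and pass to the relatively minimal model. A point of order $j\geq0$ carries a fibre $\rmI_j$, or $\rmI_j^*$ if the point is twisted.

Near a pole of order $j$, the set $\{\rho/2<|q|<\rho\}$ is an annulus with a coordinate $z$ satisfying $z^j=q$. On the other hand, a neighbourhood of a fibre $\rmI_j$ in an elliptic surface with section is the Tate curve with parameter $z^j$, for a suitable coordinate $z$. A neighbourhood of $\rmI_j^*$ is its twist by $\sqrt z$. For small $\rho$ we may therefore attach the appropriate cap holomorphically along each annulus, respecting the zero sections.

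The result is a relatively minimal elliptic surface $Y'$ with section over a sphere. In case (E) we have $e(Y'_i)=12-\kappa+k$, and in case (D) we have $e(Y'_i)=p_1+p_2+4$. Both equal $12-K_{V_i}^2$. So $e(Y')=24$, and $Y'$ is a K3 surface.

Let $a$ be the vanishing cycle of the Tate curve. The winding number of $q$ around $\partial\Delta_i$ is $e(Y'_i)-12$, which gives the required monodromy. In case (E), (P1) gives $r_i(a)=(r'(a),0)$, where $r'$ belongs to the cap, and $r'(a)$ is primitive by \cite[Proposition 4.33]{GT}. In case (D), some $p_j$ is at least $4$. By (P2) some $x\in\rmG_i$ then has $\langle x,r_i(a)\rangle=\langle\phi_ix,a\rangle=\pm1$. So $\gamma$ is allowable.

\emph{Step 3: the lattices of the pieces.} Let $R'_i$ be the root system of the fibres in $Y'_i$. We claim that there is an isometry $\NS(\rmG_i)\to\Pic(V_i)$, preserving canonical classes, that takes the image of $R'_i$ into $\Phi_{0,i}$.

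In case (E), (P1) and (P2) show that $\NS(\rmG_i)$ is the orthogonal sum of the N\'eron-Severi lattice of the cap and the classes $z_1,\dots,z_k$, which satisfy $z_j^2=K\cdot z_j=-1$. The lattice of the cap is $(\Pic(S),K_S)$ by \cite[Theorem 2.18]{GT}. When $\kappa=8$, the fibre $\rmI_2$ rules out $\bF_1$. The roots of the cap lie in $\Phi(S)$, and those of $\rmI_k$ are the differences of the $z_j$. This proves the claim in case (E).

In case (D), write $\rmG_i=\rmG'\oplus\rmG''$, with one twisted point, or its cap, in each part. Both monodromies send $a$ to $-a$, so $r_i(a)=(-r'(a),r''(a))$. Hence $r'(a)$ and $r''(a)$ define the same class $f\in\NS(\rmG_i)$. Since $\phi r'(a)=2a$, we have $K\cdot f=-2$. If $x\in\rmG'$ has $\phi(x)\in\bZ a$, then $\langle x,r'(a)\rangle=\langle\phi x,a\rangle=0$, and similarly in $\rmG''$. So $f$ is isotropic, and it is orthogonal to $R'_i$ and to the vectors $z_j$ from (P2). As $K$ is characteristic, $f$ is primitive.

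The lattice $f^\perp/\bZ f$ is negative definite and unimodular, of rank $p_1+p_2$. By (P2), each $p_j\geq4$ contributes $p_j$ vectors of square $-1$, and these are all mutually orthogonal. Their complement has rank at most $3$, so the whole lattice is diagonal. Lift an orthogonal basis to classes $E_2,\dots,E_n\in f^\perp$, adding multiples of $f$ to arrange that $K\cdot E_j=-1$. The complement of these classes has a basis $f,y$ with $f\cdot y=1$ and $y^2\in\{0,-1\}$. The component of $K$ in it has square $8$, so equals $-2y+(y^2-2)f$. This is the lattice of $\bP^1\times\bP^1$ or $\bF_1$, with fibre class $f$. We obtain an isometry with $\Pic(\Bl_n\bP^2)$ that preserves $K$ and takes $f$ to $\ell-E_1$, which proves the claim.

\emph{Step 4: matching the roots.} Lift these isometries to $\theta_i\colon\rmG_i\to\rmK_0(V_i)$ by (P3). The set $\theta_i(R'_i)$ has rank equal to that of $\Phi_{0,i}$ and contains all affine roots in its span, so it is a vertex system. By construction, its type over each component of $\Phi_{0,i}$ is that of $R_i^+$.

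Every automorphism in Lemma \ref{lem:vertex}(2) comes from an automorphism of $\rmK_0(V_i)$. Indeed, elements of $W(\Phi_{0,i})$ lift by (P3). Tensoring with a line bundle $D$ acts on classes of rank $0$ by $x\mapsto x+(D\cdot x)\bp$, and every functional on the primitive sublattice $\bZ\Phi_{0,i}$ is given by some $D$. These automorphisms commute with restriction to $C$, up to an isometry of $\rmK_0(C)$ fixing the point class. We may therefore assume that $\theta_i(R'_i)=R_i^+$ for both $i$.

The associated isometries $\eta_1$ and $\eta_2$ agree on $a$, so they differ by a power of the transvection $b\mapsto b+a$. To remove this discrepancy, let $\varepsilon$ travel once around the origin in the construction of $Y'_1$ alone, choosing the attaching maps of its caps continuously. This gives a family with constant singular fibres. At the end we have the original Tate curve, with the caps attached by possibly different maps, so the new piece can again be joined to $Y'_2$. Parallel transport identifies the old and new pairs $(\rmG_1,R'_1)$. On $H_1(F_0;\bZ)$ it acts by the monodromy of $\bC^*/q^\bZ$ around $q=0$, which is $b\mapsto b\pm a$.

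After a suitable number of turns we thus have $\eta_1=\eta_2$. By (P4), $\theta_1\oplus\theta_2$ then induces the required identification with $M(X_0)=M$.
\end{proof}

\subsection{Adapted splittings give loops}

\begin{proof}[Proof of Theorem \ref{thm:loops}(2)]
Let $s$ be adapted to $R=R(Y)$. Let $\calD$ be the component of the period domain of $R^\perp\subset M$ that contains the period of $Y$. Let $\calD^\circ\subset\calD$ be the complement of the locally finite union of hyperplanes defined by the roots of $M$ outside $R$.

By the Torelli theorem and the surjectivity of the period map \cite{Huy}, each point of $\calD^\circ$ is the period of an elliptic K3 surface with section, with $F^\perp/\bZ F$ identified with $M$ and with root system $R$. The surface is unique, and the identification is unique up to automorphisms of the fibration and the Weyl group of $R$. This Weyl group preserves $s$, since each root of $\oR$ lies in one $N_i$ and is orthogonal to the other. So the existence of an allowable loop with splitting $s$ depends only on the point of $\calD^\circ$.

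By local Torelli, these surfaces locally form holomorphic families. Let $\calU\subset\calD^\circ$ be the set on which the number of singular fibres is maximal. Its complement is a proper analytic subset, so $\calU$ is connected, and dense in $\calD$. Comparing Euler numbers shows that the number of singular fibres is
\[24-\rank R-\#\{\text{additive fibres}\}.\]
The additive fibres not of type $\II$, $\III$ or $\IV$ correspond to the components of $R$ of type $D$ or $E$, so their number is constant on $\calD^\circ$. Hence the period of $Y$ lies in $\calU$.

Take $Y'$ from Proposition \ref{prop:gluing}. Its period is orthogonal to $R$. Passing to the complex conjugate surface exchanges the two components of the period domain. It also preserves the allowable loop and its splitting, because it reverses the orientations of both base and fibre. So we may assume that the period of $Y'$ lies in $\calD$. The loop persists on a neighbourhood of this period, which meets $\calU$. It then persists along a path in $\calU$ to the period of $Y$.
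\end{proof}

\begin{remark}
The proof applies to every point of $\calU$. So for arbitrary $Y$, every adapted splitting is realised on arbitrarily small deformations of $Y$ with the same root system.
\end{remark}

\begin{corollary}\label{cor:exists}
Suppose that $Y$ has no fibres of type $\II$, $\III$ or $\IV$. A primitive isotropic $\tau\in M$ is the class of an allowable loop if and only if it is orthogonal to $R$. In particular, allowable loops exist whenever $\rank R\leq15$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:loops} with Lemma \ref{lem:exists}. For the last statement, an indefinite lattice of rank at least $5$ contains an isotropic vector.
\end{proof}

\begin{example}\label{ex:cusps}
Let $Y$ be given by $y^2=x^3+g(t)$, where $g$ has degree $12$ and simple roots. All its singular fibres have type $\II$. So $R$ is empty and every splitting is adapted. However, the monodromy group is finite, so every allowable loop has $d=0$. The hypothesis of Theorem \ref{thm:loops}(2) therefore cannot be omitted.
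\end{example}

\section{Mirror Symmetry}\label{sec:mirror}

\subsection{Mirror pairs}

Let $Y$ be an $\check L$-quasipolarised elliptic K3 surface with $F\in\check L$, and put $\Gamma=F^\perp_{\check L}/\bZ F\subset M$. An allowable loop is \emph{compatible} if its class $\tau$ lifts to $\check L^\perp\subset H^2(Y;\bZ)$. We also write $\tau$ for this lift, and we write $\overline\Gamma$ for the image of $\Gamma$ in $N$. An isotropic vector is \emph{$m$-admissible} in a lattice if it is a standard generator of an orthogonal summand $H(m)$ \cite[Lemma 5.4]{Dol}.

In our language, \cite[Definition 5.1]{GT} says that a compatible loop $\gamma$ and an $L$-polarised Tyurin degeneration form a \emph{mirror pair} if the following hold.
\begin{enumerate}[(M1)]
\item The embeddings $L\to I^\perp/I$ and $\Gamma\to N$ are primitive.
\item There is a marking $\psi\colon N\to N(X_0)=I^\perp/I$ of $s(\gamma)$.
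\item The marking $\psi$ lifts to an isometry $\hat\psi\colon H^2(Y;\bZ)\to H^2(X;\bZ)$ taking $\tau,F$ to a basis of $I$.
\item For some $m$, either $\hat\psi(\check L^\perp)=H(m)\oplus L$ or $\hat\psi^{-1}(L^\perp)=H(m)\oplus\check L$, with $\tau$ corresponding to a standard generator of $H(m)$.
\end{enumerate}
These conditions imply that $\psi(\overline\Gamma)$ is the orthogonal complement of $L$ in $I^\perp/I$ \cite[Section 5.1]{GT}.

\subsection{From fibrations to degenerations}

Let $\gamma$ be a compatible allowable loop whose class $\tau$ is $m$-admissible in $\check L^\perp$, and write $\check L^\perp=H(m)\oplus L$. The second half of the DHT conjecture asserts that $\gamma$ forms a mirror pair with some $L$-polarised Tyurin degeneration.

By (M1), this requires $L$ and $\Gamma$ to embed primitively in $N$. This condition depends only on $\check L$, $F$ and $\tau$, and we assume it throughout this subsection. It is automatic if $m=1$ and $\check L$ contains the class of a section, since both lattices are then primitive in the complement of a copy of $H\oplus H$.

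\begin{proposition}\label{prop:criterion}
The loop $\gamma$ has a mirror degeneration with $A$ ample on $X_0$ if and only if $\overline\Gamma$ is orthogonal to a class that is ample for $s(\gamma)$. If $\gamma$ has any mirror degeneration, then $\overline\Gamma$ is orthogonal to a nonzero class that is nef for $s(\gamma)$.
\end{proposition}
\begin{proof}
In a mirror pair, $\psi^{-1}(A)$ is orthogonal to $\overline\Gamma$. This proves both necessity statements.

For sufficiency, the image of $L$ in $N$ is primitive, is orthogonal to $\overline\Gamma$, and has rank $18-\rank\Gamma$. So it equals $\overline\Gamma^\perp$. Proposition \ref{prop:smoothing} gives an $L$-polarised degeneration and a marking $\psi$ that respects the two images of $L$. Both cohomology lattices split as $H\oplus H\oplus N$, so $\psi$ lifts to an isometry $\hat\psi$ as in (M3).

The two embeddings of $L$ into $I^\perp$ now differ by a homomorphism $L\to I$. By primitivity, this extends to $I^\perp/I$. The Eichler transvections act on $I^\perp$ by $y\mapsto y-(y\cdot x)e$, for $e\in I$ and $x\in I^\perp$. Since $I^\perp/I$ is unimodular, their products realise every homomorphism $I^\perp/I\to I$. Composing $\hat\psi$ with such a product, we may assume that it identifies the two copies of $L$. This gives (M4).
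\end{proof}

We can now prove our main result on the conjecture.

\begin{theorem}\label{thm:converse}
Let $Y$, $\check L$ and $\gamma$ be as above.
\begin{enumerate}
\item If $\Gamma\subset R_\bQ$, then $\gamma$ forms a mirror pair with an $L$-polarised Tyurin degeneration, which may be chosen with $A$ ample on $X_0$.
\item Suppose that $\Gamma\not\subset R_\bQ$, that $Y$ has no fibres of type $\II$, $\III$ or $\IV$, and that $R$ is not of rank $16$ with square discriminant. Then infinitely many compatible allowable loops with class $\tau$, having distinct splittings, belong to no mirror pair.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:loops}(1), $s(\gamma)$ is adapted to $R$. Lemma \ref{lem:average} gives an ample class orthogonal to $\oR$. In case (1) it is orthogonal to $\overline\Gamma$, so Proposition \ref{prop:criterion} applies.

For (2), note that $Y$ is projective. So the span of $\Gamma$ and $R$ is negative definite. It is orthogonal to $\tau$ and therefore embeds in $N$, which bounds its rank by $17$. Hence $\rank R\leq16$, and there exists $v\in\overline\Gamma\setminus\oR_\bQ$. By Theorem \ref{thm:loops}(2), the splittings given by Proposition \ref{prop:nonef} come from allowable loops. These loops have class $\tau$, so they are compatible. By Proposition \ref{prop:criterion}, none has a mirror.
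\end{proof}

\begin{remark}
By the Shioda-Tate formula, $\Gamma\subset R_\bQ$ whenever the Jacobian of $Y$ has finite Mordell-Weil group, and the converse holds if $\check L=\NS(Y)$. So for $\check L=\NS(Y)$, under the restrictions on the fibres and on $R$ in (2), the second half of the conjecture holds for all loops of class $\tau$ if and only if the Mordell-Weil group is finite.
\end{remark}

\begin{example}
Let $Y$ be the double cover from the introduction. It has $24$ nodal fibres, and $H\oplus E_8(2)\subset\NS(Y)$. Take $\check L=H\oplus\bZ v$, where $v\in E_8(2)$ has square $-4$. Then $\check L^\perp\cong H\oplus\langle4\rangle\oplus E_8^2$ contains a $1$-admissible vector $\tau$. By Corollary \ref{cor:exists}, $\tau$ is the class of an allowable loop, and Theorem \ref{thm:converse}(2) applies. So the second half of the conjecture is false, even for quasipolarisations that are doubly admissible in the sense of \cite{GT}.
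\end{example}

\begin{example}\label{ex:D16}
The restriction on $R$ in Theorem \ref{thm:converse}(2) is needed. Let $\check L=\NS(Y)=H\oplus D_{16}^+\oplus\langle-4\rangle$, where $D_{16}^+$ is the even unimodular overlattice of $D_{16}$ and $F\in H$. The singular fibres are $\rmI_{12}^*+6\rmI_1$, and the Mordell-Weil rank is $1$. We claim that every compatible allowable loop has a mirror.

By Theorem \ref{thm:loops}(1) and Lemma \ref{lem:ED}, we may assume that $\oR=D_{16}$ lies in $D_{n-1}\subset\Phi(V_2)$, with $n\in\{17,18\}$. So $\bZ\oR$ is primitive in $N_2$, but has index $2$ in its saturation in $N$. If $V_1$ were $\bF_1$ or $\bP^2$, then $N_2$ would have index $1$ or $3$ in its saturation. Hence $V_1$ is a quadric.

Up to sign, each class of positive square in $\oR^\perp$ is then represented by $(A_1,cf)$, where $A_1\in\calA(V_1)$, $f=\ell-E_1$ and $2c=A_1\cdot C$. It is also represented by $(A_1-\epsilon C,\,cf+\epsilon C)$, which lies in $\calA(V_1)\times\calA(V_2)$ for small $\epsilon>0$. Proposition \ref{prop:criterion} now proves the claim.
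\end{example}

\subsection{From degenerations to fibrations}

Let $\calX\to\Delta$ be an $L$-polarised Tyurin degeneration for which $L\to I^\perp/I$ is primitive. Let $e\in I$ be $m$-admissible in $L^\perp$, and write $L^\perp=H(m)\oplus\check L$. Then $I=\bZ e\oplus\bZ e'$ for some $e'\in\check L$. The first half of the DHT conjecture asserts that every $\check L$-quasipolarised K3 surface carries a fibration and a loop that are mirror to $\calX$.

We call an $\check L$-quasipolarised elliptic K3 surface $Y$ a \emph{candidate} if some isometry $\hat\psi\colon H^2(Y;\bZ)\to H^2(X;\bZ)$ takes $\check L$ onto $\check L$ and $F$ to $e'$. A member of the mirror family with $\NS(Y)=\check L$ is a candidate, since reflections in roots of $\check L$ make $\pm e'$ nef. Such a surface also has $R\subset\Gamma$. Finally, we call a root of $I^\perp/I$ \emph{coupled} if it is orthogonal to $L$ and lies in neither $K_{V_i}^\perp$.

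\begin{theorem}\label{thm:forward}\leavevmode
\begin{enumerate}
\item If there is a coupled root, then $\calX$ belongs to no mirror pair.
\item If there is no coupled root, then every candidate with $R\subset\Gamma$ and no fibres of type $\II$, $\III$ or $\IV$ has an allowable loop that forms a mirror pair with $\calX$.
\item If $A$ is ample on $X_0$, then there is no coupled root.
\end{enumerate}
\end{theorem}
\begin{proof}
In a mirror pair, a root orthogonal to $L$ comes from a root of $\Gamma$, which lies in $R$. So (1) follows from Theorem \ref{thm:loops}(1). Part (3) follows from Lemma \ref{lem:roots}.

For (2), pull back $e$ and the $K_{V_i}^\perp$ by $\hat\psi$ to obtain a splitting $s$. The lattice $\Gamma$ maps onto $(L^\perp\cap I^\perp)/I$, which is primitive in $I^\perp/I$ and orthogonal to $L$. So the roots of $\oR$ are orthogonal to $A$ and lie in the $K_{V_i}^\perp$. By Lemma \ref{lem:roots}, $s$ is adapted to $R$. Theorem \ref{thm:loops}(2) gives a loop with splitting $s$. It is compatible because $\hat\psi^{-1}(e)\in\check L^\perp$, and (M1)--(M4) hold by construction.
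\end{proof}

\begin{example}
The first half of the conjecture can fail because of the degeneration. Take the degree $2$ degeneration to $\bP^2\cup\Bl_{18}\bP^2$ from \cite[Section 1]{GT}, with $A=(\ell,\ell)$, and flop one of the eighteen exceptional curves. The result is still $\langle2\rangle$-polarised in the sense of \cite{GT}, with central fibre $\Bl_1\bP^2\cup\Bl_{17}\bP^2$. The root $(E_1,E_1)$ is coupled, so this degeneration has no mirror.

It can also fail because of the surface. Take $\check L=H$, and let $Y$ be an elliptic K3 surface with section and $\rank R=18$. Then $R^\perp$ is positive definite, so by Theorem \ref{thm:loops}(1) there is no allowable loop at all.
\end{example}

\end{document}
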